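\documentclass[aps,pre,onecolumn,amsmath,amssymb]{revtex4}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\Prob}{\mathrm{Prob}}
\newcommand{\av}[1]{\langle #1\rangle_{\mathrm{SS}}}

\begin{document}

\title{Nonperturbative laws of heat conduction between athermal environments}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Heat conduction driven by symmetric white non-Gaussian noises is analyzed without any expansion in their cumulants.
We give a necessary and sufficient condition on two environments for heat to flow in the same direction through every contact.
For an even, uniformly convex polynomial spring of degree $m$, we prove that heat fluctuations obey a large deviation principle with speed $t^{1/m}(\ln t)^{1-1/\gamma}$, where $\gamma$ is the tail index of the kicks, and we find the rate function in closed form.
For a harmonic spring with one thermal environment, the exact fluctuation theorem is determined by the ground state energy of a Schr\"odinger operator.
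These results show that the known first-order fluctuation theorem is not the long-time limit in general, however weak the non-Gaussianity is.
\end{abstract}

\maketitle

\section{Introduction}

A small conductor placed between two thermal reservoirs obeys two simple laws.
Its mean heat current has the sign of the temperature difference, and the odds of observing a current rather than its reverse are exponential in the observation time~\cite{Visco,Wijland}.
Electrical, granular and biological environments often act instead through discrete kicks, which do not satisfy detailed balance.
Kanazawa, Sagawa and Hayakawa (KSH)~\cite{KSH} introduced a minimal model of conduction between such athermal environments.
To first order in the higher cumulants of the noises, they corrected the Fourier law for a general spring and the heat fluctuation theorem for a harmonic spring.
They also observed that the direction of the current can depend on the spring.

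Non-Gaussian contributions to the mean current, including current reversals, have been studied in other nonlinear conductors~\cite{Morgado,Candido,Colombo}, and heat cumulants have been computed for a linear system with Poisson kicks~\cite{Nascimento}.
Non-Gaussian noise is also known to alter the work fluctuation relation of a dragged particle~\cite{TC,BC}.
In a separate line of research, time averages of rapidly growing observables of diffusions were shown to have large deviations of sublinear speed, caused by one large excursion~\cite{NT,Bazhba,Ferre}.
To our knowledge, these works leave two questions open.
When is one athermal environment hotter than another, whatever connects them?
What is the heat fluctuation theorem beyond perturbation theory and beyond the harmonic spring?

Here we answer both questions for the KSH model with symmetric noises.
We write the mean current as a difference of two Fisher-type functionals, and use this form to classify the pairs of environments for which its sign is independent of the contact.
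For two athermal environments and an anharmonic spring, we obtain the speed and the rate function of the heat fluctuations.
The single-excursion mechanism is that of Refs.~\cite{NT,Bazhba,Ferre}, but here the two environments can cooperate in producing the excursion.
For a harmonic spring with one thermal environment, which is the case in which KSH simulated their fluctuation theorem, we determine the long-time heat statistics exactly.
The solution shows where their formula arises as a first-order term and where it fails.

Section II specifies the model, Sec.~III states the results, and Sec.~IV proves them.
Section V lists what remains open.
The Appendix supplies the ergodic estimates used in the proofs.

\section{Model}

Two vanes, immersed in environments 1 and 2, are joined by a potential $U(z)$ of their relative angle $z$. The angle obeys~\cite{KSH}
\begin{equation}
dz=-2U'(z)\,dt+dL_1+dL_2 .
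\end{equation}
Primes always denote derivatives.
The noises are independent.
Each $L_i$ is the sum of a Brownian motion $\sqrt{2D_i}\,W_i$, with $D_i\ge0$, and of Poissonian kicks of size $y\neq0$ that arrive at the rate $\nu_i(dy)$.
We assume that the measure $\nu_i$ is finite and symmetric and has a finite exponential moment.
Environment $i$ is called \emph{thermal} if $\nu_i=0$ and \emph{athermal} otherwise.
Its noise intensity is $T_i=D_i+\frac12\int y^2\nu_i(dy)$, and its cumulants are $K_2^{(i)}=2T_i$ and $K^{(i)}_n=\int y^n\nu_i(dy)$ for $n\ge3$.
The generator of $z$ is
\begin{equation}
\mathcal L=-2U'\partial_z+A_1+A_2,\qquad A_i=D_i\partial_z^2+B_i,\qquad
B_if(z)=\int[f(z+y)-f(z)]\,\nu_i(dy).
\end{equation}

The heat $Q_t$ drawn from environment 1 is defined by $dQ=-U'^2dt+U'\ast dL_1$ and $Q_0=0$, where the $\ast$ integral of Ref.~\cite{star} obeys the ordinary chain rule.
Explicitly, a kick $y$ from environment 1 adds $U(z+y)-U(z)$ to $Q$, a kick from environment 2 adds nothing, and between kicks
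\begin{equation}
dQ=(D_1U''-U'^2)\,dt+\sqrt{2D_1}\,U'\,dW_1
\end{equation}
in the It\^o sense.

We use two classes of potentials.
A \emph{contact} is a smooth $U$ such that $U''$ grows at most polynomially and $\liminf_{|z|\to\infty}\mathrm{sgn}(z)U'(z)>0$.
A \emph{spring of degree} $m$ is an even polynomial with $\inf U''>0$ and leading term $\chi z^m/m$.
The harmonic and quartic potentials of Ref.~\cite{KSH} are springs.
Every steady state of a contact has an exponential moment, and a spring has exactly one steady state (see the Appendix).
Since $\av{\mathcal LU}=0$, the mean heat current is
\begin{equation}
J=\av{A_1U-U'^2}=\tfrac12\av{(A_1-A_2)U}. \label{eq:J}
\end{equation}

For heat fluctuations we start from the relaxed spring, $z_0=0$.
Given a speed $\ell_t\to\infty$, we write
\begin{equation}
\ln P(q,t)\simeq-\ell_t\,I(q)
\end{equation}
if both the lower and the upper limit of $\ell_t^{-1}\ln\Prob(|Q_t/t-q|<\delta)$ as $t\to\infty$ tend to $-I(q)$ as $\delta\to0$.
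The corresponding fluctuation theorem is
\begin{equation}
\ln\frac{P(+q,t)}{P(-q,t)}\simeq\ell_t\,F(q),\qquad F(q)=I(-q)-I(q).
\end{equation}
For a harmonic spring between thermal environments, $\ell_t=t$ and $F(q)=(1/T_2-1/T_1)q$.

\section{Main results}

\subsection{Exact Fourier law and the direction of the current}

For a density $\rho$, let $j_i$ be the probability current produced by environment $i$, and let $\mathcal I_i$ be the associated quadratic functional:
\begin{equation}
j_i=-D_i\rho'+n_i\star\rho,\qquad n_i(y)=\mathrm{sgn}(y)\,\nu_i\big((|y|,\infty)\big),\qquad
\mathcal I_i[\rho]=\frac14\int\frac{j_i^2}{\rho}\,dz .
\end{equation}
Here $\star$ denotes convolution.
For a thermal environment, $\mathcal I_i$ is $T_i^2/4$ times the Fisher information of $\rho$.

\begin{theorem}\label{th:1}
(a) In a steady state with a positive $C^1$ density $\rho$,
\begin{equation}
J=\mathcal I_1[\rho]-\mathcal I_2[\rho]. \label{eq:fourier}
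\end{equation}
(b) The inequality $J\ge0$ holds in every steady state of every contact if and only if
\begin{equation}
D_1\ge D_2\quad\text{and}\quad \nu_2=\vartheta\nu_1\ \text{ for some }\ 0\le\vartheta\le1. \label{eq:order}
\end{equation}
If condition (\ref{eq:order}) fails, suitable contacts give arbitrarily large negative values of $J$.
\end{theorem}

For a polynomial $U$, Eq.~(\ref{eq:J}) reads $J=\sum_{n\ge2}(K_n^{(1)}-K_n^{(2)})\av{U^{(n)}}/(2\,n!)$.
Replacing the steady state by the Gibbs state gives the first-order law of KSH.
The advantage of Eq.~(\ref{eq:fourier}) is that $U$ has been eliminated, so that $\rho$ can be varied freely. This is what leads to part (b).

\subsection{Heat fluctuation theorem for two athermal environments}

We say that the kicks have tail index $\gamma\in[1,\infty)$ if, for $i=1,2$,
\begin{equation}
\ln\nu_i\big((y,\infty)\big)\sim-(\alpha_iy)^\gamma\quad(y\to\infty),\qquad 0<\alpha_i<\infty. \label{eq:tail}
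\end{equation}
We say that $\gamma=\infty$ if the kicks are bounded, and then $1/\alpha_i$ denotes the largest point in the support of $\nu_i$.
Exponential kicks, Gaussian kicks and the two-sided Poisson noise of Ref.~\cite{KSH} have $\gamma=1$, $2$ and $\infty$, respectively.
Define
\begin{equation}
\Lambda=\Big(1-\frac1m\Big)\ln t,\qquad
\omega=\inf_{y>0}\frac{\Lambda+y^\gamma}{y}=
\begin{cases}
1&(\gamma=1),\\
\gamma\,[\Lambda/(\gamma-1)]^{1-1/\gamma}&(1<\gamma<\infty),\\
\Lambda&(\gamma=\infty),
\end{cases}\label{eq:omega}
\end{equation}
where $y^\infty$ means $0$ for $y\le1$ and $\infty$ for $y>1$.
With $r=m/(m-1)$ and $x_+=\max(x,0)$, define positive constants $\Theta_\pm$ by
\begin{equation}
\Theta_+^r=\alpha_1^r-(\alpha_1-\alpha_2)_+^r,\qquad
\Theta_-^r=
\begin{cases}
\frac12(2\alpha_2)^r&(\alpha_2\le\alpha_1),\\[2pt]
(\alpha_1+\alpha_2)^r-(\alpha_2-\alpha_1)^r-\frac12(2\alpha_1)^r&(\alpha_2>\alpha_1).
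\end{cases}\label{eq:Theta}
\end{equation}

\begin{theorem}\label{th:2}
Let $U$ be a spring of degree $m$.

(a) If both environments are athermal with tail index $\gamma\in[1,\infty]$, then $Q_t/t$ satisfies a large deviation principle with
\begin{equation}
\ln P(q,t)\simeq-t^{1/m}\omega\;\Theta_\pm\left(\frac{m|q-J|}{\chi}\right)^{1/m}, \label{eq:LDP}
\end{equation}
where $\pm$ is the sign of $q-J$. In particular, for $q\ge|J|$,
\begin{equation}
\ln\frac{P(+q,t)}{P(-q,t)}\simeq t^{1/m}\omega\left(\frac m\chi\right)^{1/m}
\left[\Theta_-(q+J)^{1/m}-\Theta_+(q-J)^{1/m}\right]. \label{eq:FT2}
\end{equation}

(b) Without any assumption on a tail index, the rate function at speed $t$ vanishes for $q\ge J$ if environment 1 is athermal, and for $q\le J$ if environment 2 is athermal.
\end{theorem}

By part (b), $t^{-1}\ln[P(+q,t)/P(-q,t)]$ tends to zero for any two athermal environments.
The first-order theorem of KSH assigns a nonzero value to this limit, and Eq.~(\ref{eq:FT2}) is the relation that replaces it.
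For a quartic spring with two-sided Poisson noises, for example, the speed is proportional to $t^{1/4}\ln t$.

The kick rates, the Gaussian parts of the noises and the lower coefficients of $U$ enter Eq.~(\ref{eq:LDP}) only through $J$.
The constants $\Theta_\pm$ are nonanalytic at $\alpha_1=\alpha_2$, where the optimal fluctuation changes its form.
For $\alpha_1\le\alpha_2$, an excess of heat is produced by a burst of kicks from environment 1 alone.
For $\alpha_1>\alpha_2$, environment 2 first stretches the spring, so that the kicks of environment 1 work against a larger force.

\subsection{Heat fluctuation theorem with one thermal environment}

Now let $U=z^2/2$, let environment 1 be athermal, and let environment 2 be thermal with $T_2>0$.
Then $J=(T_1-T_2)/2$.
For $0\le v<1/T_2$, let $E(v)$ be the lowest eigenvalue of
\begin{equation}
\mathcal H_v=-(1-T_2v)\frac{d^2}{dx^2}+x^2+\varphi(\sqrt v\,x),\qquad
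\varphi(k)=D_1k^2+\int(1-\cos ky)\,\nu_1(dy),
\end{equation}
on $L^2(\mathbb R)$, and set $E(1/T_2)=0$.

\begin{theorem}\label{th:3}
For all $t>0$ and $0\le v<1/T_2$,
\begin{equation}
\langle e^{-vQ_t}\rangle=\frac{e^{t}}{\sqrt{2\pi}}\int_{-\infty}^\infty dx\;e^{-t\mathcal H_v}\,e^{-x^2/2}. \label{eq:GF}
\end{equation}
For every real $q$,
\begin{equation}
\ln P(q,t)\simeq-t\,I(q),\qquad I(q)=\max_{0\le v\le1/T_2}\,[E(v)-1-vq]. \label{eq:I}
\end{equation}
The function $I$ is positive for $q<J$ and zero for $q\ge J$.
With $E_G(v)=\sqrt{(1+T_1v)(1-T_2v)}$ and $K_4=K_4^{(1)}$,
\begin{equation}
0\le E_G(v)-E(v)\le\frac{K_4}{24}\,v^2(1-T_2v)(2+T_1v). \label{eq:Ebound}
\end{equation}
\end{theorem}

To compare with Ref.~\cite{KSH}, treat $\varphi(k)-T_1k^2$ as a perturbation.
In the unperturbed ground state, $k=\sqrt v\,x$ is Gaussian with variance $(v/2)\sqrt{(1-T_2v)/(1+T_1v)}$.
The first-order shift of $1-E(v)$, expanded in cumulants, is therefore
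\begin{equation}
\sum_{n\ge2}\frac{K^{(1)}_{2n}}{n!}\left[-\frac v4\sqrt{\frac{1-T_2v}{1+T_1v}}\right]^n ,
\end{equation}
which is the correction found by KSH.
They use it for both signs of $v$, but for $v<0$ Theorem~\ref{th:2}(b) implies $t^{-1}\ln\langle e^{-vQ_t}\rangle\to+\infty$.
Their fluctuation theorem is thus the first-order term of the exact one in the window $|q|<J$, where only positive $v$ enter.
This window is empty if $T_1\le T_2$.

Outside the window the Gaussian limit is singular.
For $T_1=T_2=T$ and $q>0$ we have $F(q)=I(-q)$, and the right side of Eq.~(\ref{eq:Ebound}) is at most $K_4/(54T^2)$. Hence
\begin{equation}
\sqrt{1+q^2/T^2}-1-\frac{K_4}{54T^2}\;\le\;F(q)\;\le\;\sqrt{1+q^2/T^2}-1 .
\end{equation}
This does not vanish as $K_4\to0$, although $F=0$ for exactly Gaussian noises.
KSH report that their simulation at equal intensities did not converge to the perturbative curve within the accessible times. By Theorem~\ref{th:3}, that curve is not the limit.

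For arbitrary $T_1$ and $T_2$, Eq.~(\ref{eq:I}) and $0\le E\le E_G$ give
\begin{equation}
F(q)=\frac{q}{T_2}-1+O(1/q)\qquad(q\to\infty).
\end{equation}
The slope is the one that a thermal environment 1 would produce at infinite temperature.

\subsection{Zeroth law for arbitrary contacts}

Condition (\ref{eq:order}) defines a partial order on environments, and it is the only notion of ``hotter'' that all contacts respect.
Applying Theorem~\ref{th:1}(b) in both directions gives three consequences.

First, $J=0$ for every contact if and only if the two noises have the same law.

Second, let environment 1 be athermal and environment 2 thermal.
Heat never flows from 2 to 1 if $T_2\le D_1$.
For every $T_2>D_1$, however large, both directions occur for suitable contacts.

Third, it is not enough that every cumulant of one noise is at least that of the other.
Suppose that noise 1 is obtained from an athermal noise 2 by adding independent kicks with a different size distribution.
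Then Eq.~(\ref{eq:J}) gives $J\ge0$ for all convex contacts, but some nonconvex contact reverses the current.

\section{Derivations}

Below, $C$ and $c$ denote positive constants that do not depend on $t$ and may change from line to line.

\subsection{Derivation of Theorem \ref{th:1}}

Put $D=D_1+D_2$, $\nu=\nu_1+\nu_2$ and $n=n_1+n_2$.
Fubini's theorem gives $B_if(z)=\int f'(z+y)n_i(y)\,dy$.
If $\rho$ is a steady state, regarded at first as a measure, the distribution $-2U'\rho-D\rho'+n\star\rho$ is therefore constant.
Each term is a finite measure or the derivative of one, so the constant is zero:
\begin{equation}
2U'\rho=-D\rho'+n\star\rho=j_1+j_2. \label{eq:flux}
\end{equation}
If $D>0$, this shows that $\rho$ is a bounded, absolutely continuous function and that $\rho'$ is integrable against any polynomial.
Integration by parts then gives $\av{A_iU}=\int U'j_i\,dz$, which also holds for $D=0$.
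By Eq.~(\ref{eq:J}), $J=\frac12\int U'(j_1-j_2)\,dz$.
Inserting $U'=(j_1+j_2)/(2\rho)$ proves part (a).

\emph{Sufficiency of condition (\ref{eq:order}).}
Under this condition, stationarity and Eq.~(\ref{eq:J}) read
\begin{equation}
2\av{U'^2}=D\av{U''}+(1+\vartheta)\av{B_1U},\qquad
2J=(D_1-D_2)\av{U''}+(1-\vartheta)\av{B_1U}. \label{eq:two}
\end{equation}
If $D=0$, then $J\ge0$ follows at once.
Let $D>0$, and set $G=\ln(1+\rho/\epsilon)$ with $\epsilon>0$.
Because $\nu$ is symmetric and $G$ increases with $\rho$,
\begin{equation}
\int(n\star\rho)\,G'\,dz=-\frac12\iint[\rho(z+y)-\rho(z)]\,[G(z+y)-G(z)]\,\nu(dy)\,dz\le0 .
\end{equation}
Multiplying Eq.~(\ref{eq:flux}) by $G'$ and integrating, we obtain
\begin{equation}
D\int\frac{\rho'^2}{\rho+\epsilon}\,dz\le-2\int U'\rho'\frac{\rho}{\rho+\epsilon}\,dz .
\end{equation}
Let $\epsilon\to0$, noting that $\rho'=0$ almost everywhere on $\{\rho=0\}$.
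The Fisher information $\mathcal F=\int_{\rho>0}\rho'^2/\rho\,dz$ then satisfies $D\mathcal F\le2\av{U''}$.
The Cauchy--Schwarz inequality gives $\av{U''}^2\le\av{U'^2}\mathcal F$.
Together these imply
\begin{equation}
0\le D\av{U''}\le2\av{U'^2}.
\end{equation}
The first of Eqs.~(\ref{eq:two}) now gives $\av{B_1U}\ge0$, and the second gives $J\ge0$.

\emph{Necessity of condition (\ref{eq:order}).}
We prescribe the density and solve for the potential, as in the reverse engineering of Ref.~\cite{EK}.
If the condition fails, the total noise is nonzero.
Fix $a>0$ with $\int e^{a|y|}\nu(dy)<\infty$.
Let $\mathcal P$ be the set of smooth positive functions that are proportional to $e^{-a|z|}$ for large $|z|$.
For $\rho\in\mathcal P$, define $U$ by Eq.~(\ref{eq:flux}).
Since $|\rho^{(k)}(z-y)|\le C_ke^{a|y|}\rho(z)$, both $U'$ and $U''$ are bounded, and dominated convergence gives
\begin{equation}
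\lim_{z\to\pm\infty}2U'(z)=\pm\Big[Da+2\int_0^\infty n(y)\sinh(ay)\,dy\Big].
\end{equation}
Thus $U$ is a contact, and $\int\rho\,\mathcal Lf\,dz=0$ for all test functions $f$.
For a well-posed martingale problem this identity implies invariance (Echeverr\'{\i}a's theorem, Theorem 4.9.17 of Ref.~\cite{Ethier}), and the problem is well posed here because the drift is Lipschitz.
The normalized $\rho$ is therefore a steady state.
The functionals $\mathcal I_i$ are homogeneous of degree one.
It thus suffices to find a family in $\mathcal P$, with mass bounded above and below, along which $\mathcal I_1-\mathcal I_2\to-\infty$.
Fix $\rho_0\in\mathcal P$.

Suppose first that $D_1<D_2$.
Take $\rho_N=\rho_0(1+\phi\sin Nz)$, where $\phi$ is a nonzero test function with $|\phi|\le1/2$.
The ratios $|n_i\star\rho_N|/\rho_N$ are bounded uniformly in $N$, while the Fisher information $\mathcal F_N$ diverges.
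Hence $4(\mathcal I_1-\mathcal I_2)=(D_1^2-D_2^2)\mathcal F_N+O(\sqrt{\mathcal F_N})\to-\infty$.

Suppose next that $\nu_2$ is not of the form $\vartheta\nu_1$ with $0\le\vartheta\le1$.
Then there is a test function $\phi$ on $(0,\infty)$ with
\begin{equation}
\Big|\int_0^\infty n_2\phi\,dy\Big|>\Big|\int_0^\infty n_1\phi\,dy\Big|. \label{eq:test}
\end{equation}
Indeed, otherwise the linear functional on the left would vanish on the kernel of the one on the right.
It would then be a multiple of it, with a factor of modulus at most one, and the factor can be taken nonnegative because $n_i\ge0$ on $(0,\infty)$.

Choose a smooth $\rho_*$, proportional to $e^{-a|z|}$ for large $|z|$, that vanishes at $z=0$, is positive elsewhere, and satisfies $\rho_*(-y)-\rho_*(y)=\phi(y)$ for $y>0$.
This is possible by taking its even part large enough.
Since $\rho_*'(0)=0$, its currents at the origin are $j_i(0)=\int_0^\infty n_i\phi\,dy$.
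Let $\rho_\epsilon=\rho_*+\epsilon\rho_0\in\mathcal P$.
By Eq.~(\ref{eq:test}) and continuity, its currents satisfy $j_2^2-j_1^2\ge c$ on a fixed neighborhood of the origin for all small $\epsilon$.
There $\rho_\epsilon\le C(z^2+\epsilon)$, so the contribution of this neighborhood to $\mathcal I_1-\mathcal I_2$ tends to $-\infty$ as $\epsilon\to0$.
Elsewhere $|j_i|\le C\rho_\epsilon$ uniformly in $\epsilon$, and the contribution stays bounded.
This proves part (b).

\subsection{Derivation of Theorem \ref{th:2}: upper bound}

Fix $\sigma=\pm1$ and $u>0$, and define $R>0$ by $U(R)=ut$.
Then $R\sim(mut/\chi)^{1/m}$, and $U'(hR)$ is of order $e^\Lambda$ for each fixed $h>0$.
In this subsection we prove
\begin{equation}
\limsup_{t\to\infty}\frac1{\omega R}\ln\Prob[\sigma(Q_t-Jt)\ge ut]\le-\Theta_\sigma. \label{eq:upper}
\end{equation}
A fixed exponential tilt of $Q_t$ is of no use here.
We instead sort the paths by their largest value of $|z|$, and adapt the tilt to that value.

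Fix $0<\epsilon<1$ and put $\tilde\alpha_i=(1-\epsilon)\alpha_i$.
A continuous, piecewise linear function $g$ on an interval $[0,p_*]$ with $g(0)=0$ is called \emph{admissible} if
\begin{equation}
|g(p)+\sigma p|\le\tilde\alpha_1,\qquad |g(p)|\le\tilde\alpha_2,\qquad 2g(p)+\sigma p\ge\epsilon p. \label{eq:adm}
\end{equation}
In this definition and in Lemma~\ref{lem:1}, $\sigma=0$ is also allowed.
Extend $g$ to an odd function.
For $h>0$, let $\tilde U$ equal $U$ on $[-hR,hR]$ and continue along the tangent lines outside.
Define
\begin{equation}
s=\frac{\omega p_*}{U'(hR)},\qquad V(z)=\omega\int_0^zg\Big(\frac{s\tilde U'(z')}{\omega}\Big)dz',\qquad G_1=\sigma s\tilde U+V,\qquad G_2=V .
\end{equation}
Let $Z_0=0$ and
\begin{equation}
dZ=G_1'\ast dL_1+G_2'\ast dL_2-(G_1'+G_2')U'\,dt .
\end{equation}
The functions $G_i$ are $C^1$ and piecewise $C^2$, so It\^o's formula applies.
It gives $dZ=\sigma s\,dQ+dV(z)$ as long as $z$ stays in $[-hR,hR]$.
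Moreover, $\exp[Z_t-\int_0^t\Gamma(z_{t'})dt']$ is a positive local martingale, and hence has mean at most one, where
\begin{equation}
\Gamma=-(G_1'+G_2')U'+\sum_{i=1,2}\Big[A_iG_i+D_iG_i'^2+\int(e^{\Delta_i}-1-\Delta_i)\,\nu_i(dy)\Big],\qquad \Delta_i=G_i(z+y)-G_i(z). \label{eq:Gamma}
\end{equation}

\begin{lemma}\label{lem:1}
Let $g$ be admissible and $\eta>0$.
There is a bounded Lipschitz function $f$, independent of $t$ and $h$, with $\av f\le\sigma J+\eta$, such that $\Gamma\le sf$ on $[-hR,hR]$ for all sufficiently large $t$.
\end{lemma}

\emph{Proof.}
By construction, $|G_i'|\le\tilde\alpha_i\omega$, $|G_i'|\le Cs|U'|$ and $|G_i''|\le CsU''$.
Using the definition (\ref{eq:omega}) of $\omega$, we get
\begin{equation}
|\Delta_i|\le(1-\epsilon)\omega\alpha_i|y|\le(1-\epsilon)[\Lambda+(\alpha_i|y|)^\gamma],\qquad
|\Delta_i|\le Cs(1+|z|)^{m-1}(1+|y|)^m .
\end{equation}
The tail assumption makes $\int(1+|y|)^{2m}e^{(1-\epsilon)(\alpha_i|y|)^\gamma}\nu_i(dy)$ finite.
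Since $e^\Delta-1-\Delta\le\Delta^2e^{|\Delta|}$, the last two terms in the bracket of Eq.~(\ref{eq:Gamma}) are at most
\begin{equation}
Cs^2e^{(1-\epsilon)\Lambda}(1+|z|)^{2m-2}=o(s)\,(1+U'^2) \label{eq:rem}
\end{equation}
uniformly in $z$, because $s=O(\omega e^{-\Lambda})$.
Also $|A_iG_i|\le Cs(1+|z|)^{m-1}$.
The third condition in Eq.~(\ref{eq:adm}) gives $(G_1'+G_2')U'\ge\epsilon sU'^2$ on $[-hR,hR]$.
Therefore, for large $t$,
\begin{equation}
\Gamma/s\le C-\tfrac12\epsilon U'^2\qquad\text{on }[-hR,hR]. \label{eq:far}
\end{equation}

Since $g$ is linear near the origin, $V=sg'(0)U$ for $|z|\le cR$.
By Eq.~(\ref{eq:rem}) and dominated convergence, $\Gamma/s$ tends uniformly on compact sets to the polynomial
\begin{equation}
f_0=\sigma(A_1U-U'^2)+g'(0)\mathcal LU .
\end{equation}
It satisfies $\av{f_0}=\sigma J$, and it tends to $-\infty$ as $|z|\to\infty$ because $\sigma+2g'(0)\ge\epsilon$.
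Take $f=\max(f_0,-M)+\eta/2$, with $M$ so large that $\av f\le\sigma J+\eta$.
By Eq.~(\ref{eq:far}), $\Gamma/s\le-M$ outside a fixed compact set, and on that set the uniform convergence applies. \hfill$\square$

\medskip
We use two admissible functions, $g_\uparrow$ before the path comes close to its largest value and $g_\downarrow$ afterwards:
\begin{align}
\sigma=+1:&\quad g_\uparrow=\min(\tilde\alpha_2,\ \tilde\alpha_1-p,\ p/\epsilon),&&g_\downarrow=0,&&p_*=\tilde\alpha_1;\\
\sigma=-1:&\quad g_\uparrow=\min(\tilde\alpha_2,\ \tilde\alpha_1+p,\ p/\epsilon),&&g_\downarrow=\max\big(\tfrac{1+\epsilon}2p,\ p-\tilde\alpha_1\big),&&g_\downarrow(p_*)=\tilde\alpha_2 .
\end{align}
In both cases Eq.~(\ref{eq:adm}) holds and $0\le g_\downarrow\le g_\uparrow\le\alpha_2$ on $[0,p_*]$.
Thus $V_\downarrow\ge0$, and $V_\uparrow-V_\downarrow$ is a nondecreasing function of $|z|$.
Put $w=g_\uparrow-g_\downarrow$ and $z^*=\sup_{t'\le t}|z_{t'}|$.

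Let $0<h'<h$, and switch from $g_\uparrow$ to $g_\downarrow$ in the definition of $dZ$ and $\Gamma$ at the first time $\tau$ at which $|z|>h'R$.
This preserves the local martingale property.
On the event $h'R<z^*\le hR$,
\begin{equation}
Z_t=\sigma sQ_t+(V_\uparrow-V_\downarrow)(z_\tau)+V_\downarrow(z_t)\ge\sigma sQ_t+(V_\uparrow-V_\downarrow)(h'R).
\end{equation}
Apply Lemma~\ref{lem:1} and the concentration bound (\ref{eq:conc}) of the Appendix to $[0,\tau]$ and to $[\tau,t]$.
On the same event, they give $\int_0^t\Gamma\,dt'\le s(\sigma J+3\eta)t$, apart from a set of probability at most $e^{-ct}$.
Markov's inequality then yields
\begin{equation}
\Prob[\sigma(Q_t-Jt)\ge ut,\ h'R<z^*\le hR]\le e^{-s(u-3\eta)t-(V_\uparrow-V_\downarrow)(h'R)}+e^{-ct}. \label{eq:shell}
\end{equation}
The last term is negligible because $\omega R=o(t)$, and $\eta$ is arbitrary.
With $\mu=p_*/h^{m-1}$,
\begin{equation}
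\frac{sut}{\omega R}\to\frac\mu m,\qquad
\frac{(V_\uparrow-V_\downarrow)(h'R)}{\omega R}\to\int_0^{h'}w(\mu\zeta^{m-1})\,d\zeta\ \ge\ \frac{\mu^{1-r}\Theta_{\sigma,\epsilon}^r}{r}-\alpha_2(h-h'),
\end{equation}
where $\Theta_{\sigma,\epsilon}^r=r\int_0^{p_*}w(p)\,d(p^{r-1})$.
Since $1/m+1/r=1$, the inequality of arithmetic and geometric means gives
\begin{equation}
\frac\mu m+\frac{\mu^{1-r}\Theta_{\sigma,\epsilon}^r}{r}\ge\Theta_{\sigma,\epsilon}\qquad\text{for every }\mu>0 .
\end{equation}
The event in Eq.~(\ref{eq:shell}) therefore has decay rate at least $\Theta_{\sigma,\epsilon}-\alpha_2(h-h')$ on the scale $\omega R$.

Two ranges of $z^*$ remain.
For $z^*\le h_0R$, we use $g_\downarrow$ alone with $h=h_0$.
The same argument gives the rate $p_*/(mh_0^{m-1})$, which exceeds $\Theta_\sigma$ for small $h_0$.

For $z^*>h_1R$, we use Lemma~\ref{lem:1} with $\sigma=0$, $g(p)=p$, $p_*=\min_i\tilde\alpha_i$ and $h=h_1$.
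Then $Z=s\tilde U(z)$ at all times, and $\Gamma\le Cs$ until $z$ leaves $[-h_1R,h_1R]$, with $C$ independent of $h_1$.
Stopping at the exit time gives $\Prob(z^*>h_1R)\le e^{-sU(h_1R)+Cst}$.
The rate is $p_*(h_1^m-C/u)/(mh_1^{m-1})$, which exceeds $\Theta_\sigma$ for large $h_1$.

We cover $(h_0,h_1]$ by finitely many intervals $(h',h]$ and let their lengths tend to zero.
It remains to show that $\Theta_{\sigma,\epsilon}\to\Theta_\sigma$ as $\epsilon\to0$.
For $p>0$, the function $w$, extended by zero beyond $p_*$, converges boundedly to
\begin{equation}
\begin{cases}
(\alpha_1-p)_+-(\alpha_1-\alpha_2-p)_+&(\sigma=+1),\\
\frac12(2\alpha_2-p)_+&(\sigma=-1,\ \alpha_2\le\alpha_1),\\
(\alpha_1+\alpha_2-p)_+-(\alpha_2-\alpha_1-p)_+-\frac12(2\alpha_1-p)_+&(\sigma=-1,\ \alpha_2>\alpha_1).
\end{cases}
\end{equation}
The identity $r\int_0^\infty(a-p)_+\,d(p^{r-1})=a_+^r$ turns these expressions into Eq.~(\ref{eq:Theta}).
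This proves Eq.~(\ref{eq:upper}).

\subsection{Derivation of Theorem \ref{th:2}: lower bound}

With the same notation, we show that for every $\delta>0$
\begin{equation}
\liminf_{t\to\infty}\frac1{\omega R}\ln\Prob\big[|Q_t/t-J-\sigma u|<\delta\big]\ge-\Theta_\sigma. \label{eq:lower}
\end{equation}
We prescribe the kicks only in a window of bounded length that ends at time $t$.
At the start of the window, $Q=Jt+o(t)$ and $|z|\le\sqrt R$ with probability tending to one, by the Appendix.
The noise inside the window is independent of this event.

A \emph{plan} is a finite list of moves, in the $k$th of which environment $i_k$ displaces $z$ by $d_kR$.
It may end with a relaxation period without kicks.
To realize a plan, choose threshold sizes $y_i$ as follows.
Take $\alpha_iy_i=\Lambda^2$ for $\gamma=1$, and $\alpha_iy_i=[\Lambda/(\gamma-1)]^{1/\gamma}$ for $1<\gamma<\infty$.
For $\gamma=\infty$, let $\alpha_iy_i$ increase to $1$ so slowly that $\ln\nu_i([y_i,\infty))=o(\Lambda)$.
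With $\tau_0=R^{1-m}/\ln R$, in all three cases
\begin{equation}
-\ln\big[\tau_0\,\nu_i([y_i,\sqrt R])\big]=(1+o(1))\,\omega\alpha_iy_i. \label{eq:kick}
\end{equation}

Let the window consist of $\lceil CR\rceil$ slots of length $\tau_0$, followed, if the plan requires it, by a relaxation period of length $MR^{2-m}$.
During move $k$, we require exactly one kick in each slot.
It must come from environment $i_k$, have the sign of $d_k$, and have modulus in $[y_{i_k},\sqrt R]$.
The move ends when these moduli add up to at least $|d_k|R$, which takes at most $|d_k|R/y_{i_k}+1$ slots.
After the last move we allow no kicks.
The exclusion of all other kicks from a bounded window costs only a constant factor.
By Eq.~(\ref{eq:kick}), the probability of this pattern is at least
\begin{equation}
\exp\Big[-(1+o(1))\,\omega R\sum_k\alpha_{i_k}|d_k|\Big]. \label{eq:plan}
\end{equation}

Now condition on any such pattern.
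The Brownian motions are independent of it, so the following estimates hold with conditional probability tending to one, uniformly in the pattern.
The drift is restoring, so $z=O(R)$ throughout the window.
The Brownian motions contribute $o(R)$ to $z$.
They contribute $o(R^m)$ to $Q$ and to $U(z)$, since their It\^o integrals have quadratic variation $O(R^m)$ and $\int U''dt=O(1)$.
The slots last $o(R^{2-m})$ in total, so during them $\int|U'|dt=o(R)$ and $\int U'^2dt=o(R^m)$.

Hence $z$ follows the plan up to $o(R)$.
Up to $o(t)$, a move of environment 1 adds the change of $U$ to $Q$, and a move of environment 2 adds nothing.
During the relaxation period, $\zeta=z/R$ converges to a solution of $\dot\zeta=-2\chi\zeta^{m-1}$ on a rescaled time interval of length $M$.
There $Q$ changes by one half of the change of $U$, up to $o(t)$.
For large $M$, the energy left at the end is an arbitrarily small fraction of $ut$.

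Write $\Theta=\Theta_\sigma$, and call the position $z=(p/\Theta)^{r-1}R$ \emph{level} $p$.
Its energy is $(p/\Theta)^r\,ut+o(t)$.
We use the following plans, listing the heat in units of $ut\,\Theta^{-r}$ and the cost $\sum_k\alpha_{i_k}|d_k|$ in units of $\Theta^{1-r}$.
\begin{enumerate}
\item[(i)] $\sigma=+1$. Environment 2 raises $z$ to level $a=(\alpha_1-\alpha_2)_+$, and environment 1 raises it further to level $\alpha_1$.
The heat is $\alpha_1^r-a^r$, and the cost is $\alpha_2a^{r-1}+\alpha_1(\alpha_1^{r-1}-a^{r-1})$.
\item[(ii)] $\sigma=-1$ and $\alpha_2\le\alpha_1$. Environment 2 raises $z$ to level $2\alpha_2$, and the spring relaxes.
The heat is $-\frac12(2\alpha_2)^r$, and the cost is $\alpha_2(2\alpha_2)^{r-1}$.
\item[(iii)] $\sigma=-1$ and $\alpha_2>\alpha_1$. Environment 1 raises $z$ to level $a=\alpha_2-\alpha_1$, and environment 2 raises it to level $\bar a=\alpha_1+\alpha_2$. Environment 1 then lowers it to level $2\alpha_1$, and the spring relaxes.
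The heat is $a^r+[(2\alpha_1)^r-\bar a^r]-\frac12(2\alpha_1)^r$.
The cost is $\alpha_1a^{r-1}+\alpha_2(\bar a^{r-1}-a^{r-1})+\alpha_1[\bar a^{r-1}-(2\alpha_1)^{r-1}]$.
\end{enumerate}
By Eq.~(\ref{eq:Theta}), the listed heat equals $\sigma\Theta^r$ and the listed cost equals $\Theta^r$ in each case.
Each plan thus transfers the heat $\sigma ut$ at the cost $\Theta$, and Eq.~(\ref{eq:plan}) gives Eq.~(\ref{eq:lower}).
The rate function in Eq.~(\ref{eq:LDP}) is continuous and is monotone on each side of $J$.
Equations (\ref{eq:upper}) and (\ref{eq:lower}), together with $Q_t/t\to J$, therefore prove part (a).

For part (b), replace $[y_i,\sqrt R]$ by a fixed compact subinterval of $(0,\infty)$ with positive $\nu_i$ measure.
Any plan that uses only athermal environments then has probability at least $e^{-CR\ln R}=e^{-o(t)}$.
A displacement $R$ by environment 1 transfers the heat $ut$.
A displacement $2^{1/m}R$ by environment 2, followed by relaxation, transfers $-ut$.
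This proves part (b).

\subsection{Derivation of Theorem \ref{th:3}}

Put $b=1-T_2v>0$.
It\^o's formula for $z^2/2$ gives
\begin{equation}
Q_t=\tfrac12z_t^2+\int_0^tz^2dt'-\int_0^tz\,dL_2-T_2t .
\end{equation}
Given $L_1$, the process $z$ is Gaussian.
Novikov's condition on short intervals therefore shows that $\exp(v\int z\,dL_2-T_2v^2\int z^2dt')$ is a martingale.
By Girsanov's theorem,
\begin{equation}
\langle e^{-vQ_t}\rangle=e^{T_2vt}\Big\langle\exp\Big[-\frac v2\tilde z_t^2-vb\int_0^t\tilde z^2dt'\Big]\Big\rangle,\qquad
\tilde z_t=\int_0^te^{-2b(t-t')}\,d(L_1+L_2)_{t'} .
\end{equation}

We linearize the squares with auxiliary Gaussian variables and exchange the two averages, a device used for stable processes in Ref.~\cite{DSY}.
Let $N$ be a standard normal variable and $W$ a Brownian motion, independent of each other and of the noises.
The last exponential is the average over $N$ and $W$ of
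\begin{equation}
\exp\Big[i\sqrt v\Big(N\tilde z_t+\sqrt{2b}\int_0^t\tilde z\,dW\Big)\Big]
=\exp\Big[i\sqrt v\int_0^tY_{t-t'}\,d(L_1+L_2)_{t'}\Big],
\end{equation}
where
\begin{equation}
Y_\tau=Ne^{-2b\tau}+\sqrt{2b}\int_{t-\tau}^te^{-2b(t'-t+\tau)}dW_{t'} .
\end{equation}
Thus $Y$ is an Ornstein--Uhlenbeck process with generator $b\partial_x^2-2bx\partial_x$ and $Y_0=N$.
Averaging first over the noises, we find
\begin{equation}
\langle e^{-vQ_t}\rangle=e^{T_2vt}\Big\langle\exp\Big[-\int_0^t\big(\varphi(\sqrt v\,Y_\tau)+T_2vY_\tau^2\big)d\tau\Big]\Big\rangle .
\end{equation}
For a given starting point, the law of $Y$ has the density
\begin{equation}
\exp\Big[-\tfrac12(X_t^2-X_0^2)+bt-b\int_0^tX_\tau^2\,d\tau\Big]
\end{equation}
with respect to that of the Brownian motion $X$ with generator $b\partial_x^2$.
The factor $e^{X_0^2/2}$ cancels the Gaussian weight of $N$, and $b+T_2v=1$.
The Feynman--Kac formula now gives Eq.~(\ref{eq:GF}).

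Since $\varphi\ge0$, the operator $\mathcal H_v$ has discrete spectrum and a simple, positive, rapidly decaying ground state $\psi$, which we normalize in $L^2$.
The integral in Eq.~(\ref{eq:GF}) is the scalar product of $e^{-\mathcal H_v}1$ with $e^{-(t-1)\mathcal H_v}e^{-x^2/2}$.
The function $e^{-\mathcal H_v}1$ is positive, and it lies in $L^2$ by comparison with the harmonic oscillator.
Hence
\begin{equation}
\lim_{t\to\infty}t^{-1}\ln\langle e^{-vQ_t}\rangle=1-E(v), \label{eq:scgf}
\end{equation}
and in particular $E$ is concave.
In the variable $k=\sqrt v\,x$, the operator is $-vb\,\partial_k^2+k^2/v+\varphi(k)$.
Its quadratic form has a fixed domain and is analytic in $v\in(0,1/T_2)$, so the simple eigenvalue $E(v)$ is analytic there (Sec.~VII.4 of Ref.~\cite{Kato}).

To prove Eq.~(\ref{eq:Ebound}), note that $T_1k^2-K_4k^4/24\le\varphi(k)\le T_1k^2$.
The variational principle gives
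\begin{equation}
0\le E_G-E\le\frac{K_4v^2}{24}\int x^4\psi^2dx .
\end{equation}
Multiply $\mathcal H_v\psi=E\psi$ by $x^2\psi$ and integrate, using $-\int x^2\psi\psi''dx=\int x^2\psi'^2dx-1$ and $\int x^2\psi^2dx\le E$.
The result is
\begin{equation}
\int x^4\psi^2dx\le E^2+b\le b\,(2+T_1v),
\end{equation}
which proves Eq.~(\ref{eq:Ebound}).

By Eq.~(\ref{eq:Ebound}), $E$ is continuous on $[0,1/T_2]$, $E(v)=1+Jv+O(v^2)$ as $v\to0$, and $E/b\to\infty$ as $b\to0$.
By concavity, $E'$ decreases from $J$ to $-\infty$.
For $q<J$ there is thus an interior point $v$ with $E'(v)=q$.
It attains the maximum in Eq.~(\ref{eq:I}), and this maximum is positive.
Under the measure tilted by $e^{-vQ_t}$, Eq.~(\ref{eq:scgf}) at neighboring values of $v$ and Chernoff's bound show that $Q_t/t\to q$ in probability.
Undoing the tilt on the event $|Q_t/t-q|<\delta$ gives $\ln P(q,t)\simeq-t[E(v)-1-vq]$.
For $q\ge J$, the maximum in Eq.~(\ref{eq:I}) is zero, and so is the rate function by Theorem~\ref{th:2}(b).
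This completes the proof.

\section{Concluding remarks}

We have replaced the first-order laws of Ref.~\cite{KSH} by statements that hold at any strength of the non-Gaussianity.
Heat has a contact-independent direction only between environments whose kick measures are proportional.
For a polynomial spring, the kicks of each athermal environment make the heat fluctuations on one side of the mean subexponential in time.
No finite order in the cumulants shows this, because the responsible bursts contain a diverging number of kicks or kicks of diverging size.

The results have the following limits.
We assumed symmetric noises with a finite kick rate, whereas the expansion of KSH also allows odd cumulants.
The constants $\Theta_\pm$ were obtained for a common tail index and for the initial condition $z_0=0$.
As in the thermal case~\cite{Visco,vZC}, another initial distribution can change the rate function.
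For an anharmonic spring with one thermal environment, we have determined only the flat branch of the rate function at speed $t$.
Finally, our fluctuation theorems concern $t\to\infty$ at fixed $q$.
They do not exclude that the perturbative formula describes typical fluctuations at finite times, and the crossover between the two regimes remains to be found.

\appendix
\section{Ergodic estimates}

For a contact and small $a>0$, we have $(A_1+A_2)\cosh az=O(a^2)\cosh az$, while the drift term is at most $-ca\cosh az$ for large $|z|$.
Hence $\mathcal L\cosh az\le C-c\cosh az$ for a fixed small $a$.
It follows that steady states exist, that each has an exponential moment, and that $\langle\cosh az_t\rangle$ is bounded in $t$ when $z_0=0$.

Now let $U$ be a spring and $\kappa=\inf U''>0$.
Two solutions driven by the same noise approach each other at least as fast as $e^{-2\kappa t}$, so the steady state is unique.
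We claim that for every bounded Lipschitz $f$ and every $\eta>0$, there is a $c>0$ such that for large $t$
\begin{equation}
\Prob\Big[\sup_{0\le t_1\le t_2\le t}\Big|\int_{t_1}^{t_2}\big(f(z_{t'})-\av f\big)dt'\Big|>\eta t\Big]\le e^{-ct}. \label{eq:conc}
\end{equation}

For an integer $N\le t$, let $S_N=\int_0^Nf(z_{t'})dt'$.
Contraction gives $|\langle S_N\rangle-N\av f|\le C$.
Let $X_k$ be the supremum over $[k-1,k]$ of the modulus of the increment of $L_1+L_2$ since time $k-1$.
The $X_k$ are independent and identically distributed, and they have an exponential moment.

Replace the noise on $[k-1,k]$ by an independent copy, with supremum $\bar X_k$, and call the new solution $\bar z$.
On this interval, $z-\bar z$ is the difference of the noise increments plus a drift integral.
Because $U'$ is increasing, the modulus of the drift integral decreases whenever it exceeds $X_k+\bar X_k$.
Thus $|z-\bar z|\le2(X_k+\bar X_k)$ on the interval, and the difference decays exponentially afterwards.
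The replacement therefore changes $S_N$ by at most $C(X_k+\bar X_k)$.

Consequently, the increments $M_k$ of the Doob martingale of $S_N$ satisfy $|M_k|\le C(X_k+\langle X_k\rangle)$.
For small $|\theta|$, the conditional mean of $e^{\theta M_k}$ given the past is then at most $e^{C\theta^2}$.
Chernoff's bound gives $\Prob(|S_N-\langle S_N\rangle|>\eta t/4)\le2e^{-ct}$.
A union bound over $N\le t$ and the boundedness of $f$ prove Eq.~(\ref{eq:conc}).

Finally, $Q_t-\int_0^t(A_1U-U'^2)\,dt'$ is a martingale with variance $O(t)$.
Since the moments of $z_t$ are bounded, the polynomial $A_1U-U'^2$ can be approximated by bounded Lipschitz functions with a mean error that is small uniformly in time.
Equation~(\ref{eq:conc}) then gives $Q_t/t\to J$ in probability.

\begin{thebibliography}{99}
\bibitem{Visco} P. Visco, J. Stat. Mech. (2006) P06006.
\bibitem{Wijland} F. van Wijland, Phys. Rev. E \textbf{74}, 063101 (2006).
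\bibitem{KSH} K. Kanazawa, T. Sagawa, and H. Hayakawa, \emph{Heat conduction induced by non-Gaussian athermal fluctuations}, Phys. Rev. E \textbf{87}, 052124 (2013), arXiv:1209.2222.
\bibitem{Morgado} W. A. M. Morgado and S. M. Duarte Queir\'os, Phys. Rev. E \textbf{86}, 041108 (2012).
\bibitem{Candido} M. M. C\^andido, W. A. M. Morgado, and S. M. Duarte Queir\'os, Phys. Rev. E \textbf{96}, 032143 (2017).
\bibitem{Colombo} E. H. Colombo, L. Defaveri, and C. Anteneodo, \emph{Heat flux direction controlled by power-law oscillators under non-Gaussian fluctuations}, arXiv:1907.07555.
\bibitem{Nascimento} E. S. Nascimento and W. A. M. Morgado, \emph{Energy exchanges in a damped Langevin-like system with two thermal baths and an athermal reservoir}, arXiv:2104.01153.
\bibitem{TC} H. Touchette and E. G. D. Cohen, Phys. Rev. E \textbf{76}, 020101(R) (2007).
\bibitem{BC} A. Baule and E. G. D. Cohen, \emph{Fluctuation properties of an effective nonlinear system subject to Poisson noise}, arXiv:0811.2993.
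\bibitem{NT} D. Nickelsen and H. Touchette, Phys. Rev. Lett. \textbf{121}, 090602 (2018), arXiv:1803.05708.
\bibitem{Bazhba} M. Bazhba, J. Blanchet, R. J. A. Laeven, and B. Zwart, \emph{Large deviations asymptotics for unbounded additive functionals of diffusion processes}, arXiv:2202.10799.
\bibitem{Ferre} G. Ferr\'e, \emph{Heavy tailed large deviations for time averages of diffusions: the Ornstein--Uhlenbeck case}, arXiv:2402.16992.
\bibitem{star} K. Kanazawa, T. Sagawa, and H. Hayakawa, Phys. Rev. Lett. \textbf{108}, 210601 (2012).
\bibitem{EK} I. Eliazar and J. Klafter, J. Stat. Phys. \textbf{111}, 739 (2003).
\bibitem{Ethier} S. N. Ethier and T. G. Kurtz, \emph{Markov Processes: Characterization and Convergence} (Wiley, New York, 1986).
\bibitem{DSY} C. Donati-Martin, S. Song, and M. Yor, Stochastics Stochastics Rep. \textbf{50}, 1 (1994).
\bibitem{Kato} T. Kato, \emph{Perturbation Theory for Linear Operators} (Springer, Berlin, 1966).
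\bibitem{vZC} R. van Zon and E. G. D. Cohen, Phys. Rev. Lett. \textbf{91}, 110601 (2003).
\end{thebibliography}

\end{document}
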